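\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calD}{{\mathcal D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weyl--Titchmarsh Asymptotics]{A Short Proof of the Weyl--Titchmarsh
$M$-Function Asymptotics for Matrix-Valued Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Clark--Gesztesy high-energy expansion of
half-line Weyl--Titchmarsh matrices, to all orders and under the original
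hypotheses. It rests on one positivity inequality and two applications of
Gronwall's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The behavior as $z\to\infty$ of the Weyl--Titchmarsh function of a scalar
half-line Schr\"odinger operator is a classical subject; see, for example,
\cite{At81}, \cite{DL91}, \cite{Ev72}, \cite{GS00}, \cite{Ha84}, \cite{KK86},
\cite{Ry01}, and the historical account in \cite{LTW16}. For the expression
$-I_m\frac{d^2}{dx^2}+Q(x)$ on $[x_0,\infty)$, with $Q$ a locally integrable
self-adjoint $m\times m$ matrix, the leading term was found by Atkinson
\cite{At88}. The full expansion is the principal result of Clark and Gesztesy
\cite[Theorem~4.6]{CG01}: if $Q^{(N-1)}$ is locally integrable and has $x_0$
as a right Lebesgue point, then every point $M_+(z,x_0)$ of the limiting Weyl
disk satisfies
\begin{equation}\label{1.1}
M_+(z,x_0)=iz^{1/2}I_m+\sum_{j=1}^N m_j(x_0)z^{-j/2}+o(|z|^{-N/2})
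\end{equation}
as $z\to\infty$ in nonreal sectors of the upper half-plane. For $N=0$ only
local integrability of $Q$ is required, and for no $N$ is anything assumed
about $Q$ at infinity. Trace formulas and Borg-type theorems based on
\eqref{1.1} can be found in \cite{CGHL00}.

The proof in \cite{CG01}, which is the only one we know of in this generality,
has three stages. First, following \cite{At88}, the leading term is obtained
from a Cayley transform, a rescaling, a compactness argument, and the solution
of a limiting Riccati system. Next, following \cite{GS00}, the leading term is
used to show that truncating $Q$ changes $M_+(z,x_0)$ by an exponentially small
amount. Finally, the expansion for the truncated potential is derived by
iterating a Volterra equation.

Other routes are available for $m=1$. Atkinson \cite{At81} locates one point
of a Weyl disk and estimates the radius of that disk. Harris \cite{Ha84} and
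Kaper and Kwong \cite{KK86} carry his Riccati approach to higher orders. Luger,
Teschl, and W\"ohrer \cite{LTW16} give a simpler version of Atkinson's argument,
which covers $N\le 1$ and rests on asymptotic formulas for a fundamental system.
Recently Zhang \cite{Zh26} treated bounded potentials with bounded derivatives,
in regions larger than sectors, by repeated diagonalization and a fixed point
argument.

Here all three stages of \cite{CG01} are replaced by a single estimate, which
serves for every $N\ge0$. The solution $u$ attached to a point of a Weyl disk
satisfies $\Im(u^*u')\ge0$, and therefore
\begin{equation}\label{1.2}
\Re(z^{1/2})\,\|u\|\le\|u'+iz^{1/2}u\|.
\end{equation}
This turns the Schr\"odinger equation into a first-order inequality for
$u'+iz^{1/2}u$ alone, and Gronwall's lemma shows that $u$ decays at the free
rate. A second application of Gronwall's lemma, in the opposite direction,
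shows that the whole Weyl disk lies close to the initial value of any
approximate solution of the Riccati equation that stays near $iz^{1/2}I_m$. It
remains to insert the formal series, with its last coefficient frozen at $x_0$.
We need neither prior knowledge of the leading term, nor the radius of the
disk, nor the construction of any special solution.

Most of the ingredients are familiar. Combining Weyl disks over short intervals
with the Riccati equation is Atkinson's idea \cite{At81}. Approximate solutions
of the scalar Riccati equation are a standard tool (cf.~\cite{Ha84},
\cite{KK86}, and, for error bounds by invariant disks, \cite{FS10}). The
Lebesgue point hypothesis entered \cite{CG01} through the work of Rybkin
\cite{Ry01}. The closest relative of \eqref{1.2} is \cite[Lemma~3.5]{CG01},
where the same positivity is used to show that $u'+i|z|^{1/2}u$ is invertible.
What we add is the quantitative form \eqref{1.2}, with $z^{1/2}$ in place of
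$|z|^{1/2}$, and the linear argument built on it.

Section~\ref{s2} fixes the notation and recalls the Weyl disks. The basic
estimate is proved in Section~\ref{s3}. In Section~\ref{s4} we deduce
\eqref{1.1} and then discuss uniformity with respect to the base point, where
the supplementary statement \cite[Theorem~4.8]{CG01} needs a correction.

\section{Weyl Disks}\label{s2}

We write $\|\cdot\|$ for the Euclidean norm on $\bbC^m$ and for the associated
operator norm, $\Im(A)=(A-A^*)/(2i)$, and $\bbN_0=\bbN\cup\{0\}$. For $z$ in
the open upper half-plane $\bbC_+$ we always put
\begin{equation}\label{2.1}
k=z^{1/2}=\sigma+i\tau,\quad \sigma>0,\ \tau>0.
\end{equation}

\begin{hypothesis}\label{h2.1}
Let $m\in\bbN$, $x_0\in\bbR$, and $Q=Q^*\in L^1([x_0,c])^{m\times m}$ for every
$c>x_0$.
\end{hypothesis}

Given $z\in\bbC_+$, $x\ge x_0$, and $M\in\bbC^{m\times m}$, let $u$ be the
$m\times m$ matrix solution of
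\begin{equation}\label{2.2}
-u''+Qu=zu,\quad u(x)=I_m,\quad u'(x)=M.
\end{equation}
We use the standard description of the Weyl disks (cf.~\cite{HS81}).

\begin{definition}\label{d2.2}
For $c>x$, the \emph{Weyl disk} $\calD(z,c,x)$ is the set of all $M$ for which
$\Im(u(c)^*u'(c))\ge0$. The \emph{limit disk} is
$\calD_+(z,x)=\bigcap_{c>x}\calD(z,c,x)$.
\end{definition}

In the limit point case $\calD_+(z,x)$ consists of the Weyl--Titchmarsh matrix
alone. By \eqref{2.2}, $(\Im(u^*u'))'=-\Im(z)\,u^*u\le0$. Hence the disks
shrink as $c$ increases, and
\begin{equation}\label{2.3}
\Im(u^*u')\ge0 \text{ on } [x,c]\quad\text{whenever } M\in\calD(z,c,x).
\end{equation}
This is all the Weyl--Titchmarsh theory we shall need.

\begin{remark}\label{r2.3}
In \cite[Definitions~2.4 and 2.7]{CG01} the limit disk is introduced through
boundary conditions, so we check that its points belong to $\calD_+(z,x)$. For
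$z\in\bbC_+$ it is the intersection over $c$ of the closures of the sets of
those $M$ for which
\[
\beta_1u(c)+\beta_2u'(c)=0
\]
for some $\beta=[\beta_1\ \beta_2]$ of rank $m$ with $\Im(\beta_2\beta_1^*)$
positive definite or zero. In the first case $\beta_2$ is invertible. In the
second, the columns of $[\beta_2\ {-\beta_1}]^*$ span $\ker(\beta)$. In both
cases, therefore, $u(c)=\beta_2^*W$ for some matrix $W$. Then
$u(c)^*u'(c)=-W^*\beta_1\beta_2^*W$, whose imaginary part is
$W^*\Im(\beta_2\beta_1^*)W\ge0$. Since $\calD(z,c,x)$ is closed, the claim
follows.
\end{remark}

\section{The Basic Estimate}\label{s3}

The substitution $P=ikI_m+p$ transforms the Riccati equation $P'+P^2=Q-zI_m$
into $F=0$, where
\begin{equation}\label{3.1}
F=p'+2ikp+p^2-Q.
\end{equation}
The next lemma locates the Weyl disk whenever $F$ is small. We use Gronwall's
lemma in its usual form: if $f$ is continuous, $b\ge0$ is integrable, and
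$f(t)\le A+\int_0^t ds\,b(s)f(s)$ on $[0,h]$, then
$f(t)\le A\exp\big(\int_0^t ds\,b(s)\big)$ on $[0,h]$.

\begin{lemma}\label{l3.1}
Assume Hypothesis~\ref{h2.1}, and let $z\in\bbC_+$, $|z|\ge1$, $x\ge x_0$, and
$0<h\le1$. Let $p$ be an absolutely continuous $m\times m$ matrix function on
$[x,x+h]$ with $\|p\|\le1$ there. Define $F$ by \eqref{3.1} and put
\begin{equation}\label{3.2}
\rho=4|k|e^{-2\tau h}+\int_0^h dt\,e^{-2\tau t}\|F(x+t)\|.
\end{equation}
If $\int_0^h dt\,\|Q(x+t)\|\le\sigma$ and $16\rho\le\sigma$, then
\begin{equation}\label{3.3}
\|M-ikI_m-p(x)\|\le 48\,\frac{|k|}{\sigma}\,\rho
\quad\text{for all } M\in\calD(z,x+h,x).
\end{equation}
\end{lemma}

\begin{proof}
After a translation, $x=0$. Let $u$ solve \eqref{2.2} and set
\[
v=u'+iku,\qquad w=u'-iku-pu=v-(2ikI_m+p)u.
\]
The matrix to be estimated is $w(0)$. From $u''=(Q-k^2I_m)u$ one obtains
\begin{equation}\label{3.4}
(e^{-ikt}v)'=e^{-ikt}Qu,\qquad (e^{ikt}w)'=-e^{ikt}(Fu+pw).
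\end{equation}
By \eqref{2.3}, $\Im(u^*v)=\Im(u^*u')+\sigma u^*u\ge\sigma u^*u$ on $[0,h]$.
Thus $\sigma\|u\xi\|^2\le\|u\xi\|\,\|v\xi\|$ for all $\xi\in\bbC^m$, and so
\begin{equation}\label{3.5}
\sigma\|u(t)\|\le\|v(t)\|,\quad 0\le t\le h.
\end{equation}

Integrating the first equation in \eqref{3.4} over $[0,t]$ and inserting
\eqref{3.5} gives
\[
e^{\tau t}\|v(t)\|\le\|v(0)\|
+\int_0^t ds\,\sigma^{-1}\|Q(s)\|\,e^{\tau s}\|v(s)\|.
\]
By Gronwall's lemma, $\|v(t)\|\le e^{1-\tau t}\|v(0)\|$. Since
$\|w\|\le\|v\|+3|k|\,\|u\|$, it follows from \eqref{3.5} that
\begin{equation}\label{3.6}
\|u(t)\|\le\sigma^{-1}e^{1-\tau t}\|v(0)\|,\qquad
\|w(h)\|\le4|k|\sigma^{-1}e^{1-\tau h}\|v(0)\|.
\end{equation}

Integrating the second equation in \eqref{3.4} over $[t,h]$ and inserting
\eqref{3.6} gives
\[
e^{-\tau t}\|w(t)\|\le e\,\sigma^{-1}\rho\,\|v(0)\|
+\int_t^h ds\,e^{-\tau s}\|w(s)\|.
\]
Gronwall's lemma, now in the variable $h-t$, and $u(0)=I_m$ yield
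\[
\|w(0)\|\le e^2\sigma^{-1}\rho\,\|v(0)\|
\le8\sigma^{-1}\rho\,\big(\|w(0)\|+3|k|\big).
\]
As $8\sigma^{-1}\rho\le1/2$, this proves \eqref{3.3}.
\end{proof}

\section{Asymptotic Expansions to All Orders}\label{s4}

Fix $0<\varepsilon<\pi/2$ and let
$S_\varepsilon=\{z\in\bbC_+\,|\,\varepsilon\le\arg(z)\le\pi-\varepsilon\}$.
Each sector considered in \cite{CG01} lies in one of these. We have
\begin{equation}\label{4.1}
\sigma,\tau\ge|k|\sin(\varepsilon/2),\quad z\in S_\varepsilon.
\end{equation}

For a locally integrable matrix function $f$ and a point $x$, put
\[
g(t)=\int_0^t ds\,\|f(x+s)-f(x)\|,\qquad
\omega(f,x,h)=\sup_{0<t\le h}\frac{g(t)}{t}.
\]
Thus $x$ is a \emph{right Lebesgue point} of $f$ precisely when
$\omega(f,x,h)\to0$ as $h\downarrow0$. An integration by parts shows that
\begin{align}
\int_0^h dt\,e^{-2\tau t}\|f(x+t)-f(x)\|
&=e^{-2\tau h}g(h)+2\tau\int_0^h dt\,e^{-2\tau t}g(t)\notag\\
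&\le\omega(f,x,h)\int_0^h dt\,e^{-2\tau t}
\le\frac{\omega(f,x,h)}{2\tau}.\label{4.2}
\end{align}

Let $N\in\bbN$ and suppose that $Q^{(N-1)}$ is locally integrable on
$[x_0,\infty)$. As usual, for $N\ge2$ this includes local absolute continuity
of $Q,\dots,Q^{(N-2)}$. The expansion coefficients are defined, as in
\cite{CG01}, by
\begin{equation}\label{4.3}
m_1=\frac{1}{2i}Q,\qquad
m_{j+1}=\frac{i}{2}\bigg(m_j'+\sum_{\ell=1}^{j-1}m_\ell\,m_{j-\ell}\bigg),
\quad 1\le j\le N-1.
\end{equation}
By induction, $m_j+(i/2)^jQ^{(j-1)}$ is a noncommutative polynomial in
$Q,\dots,Q^{(j-3)}$ (zero for $j=1,2$). Hence $m_1,\dots,m_{N-1}$ are locally
absolutely continuous, and
\begin{equation}\label{4.4}
m_N+(i/2)^NQ^{(N-1)}\ \text{ is continuous on } [x_0,\infty).
\end{equation}

We can now prove the principal result. The case $x=x_0$ is
\cite[Theorem~4.6]{CG01}.

\begin{theorem}\label{t4.1}
Assume Hypothesis~\ref{h2.1}, and let $x\ge x_0$ and $N\in\bbN_0$. If $N\ge1$,
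assume also that $Q^{(N-1)}\in L^1([x_0,c])^{m\times m}$ for every $c>x_0$ and
that $x$ is a right Lebesgue point of $Q^{(N-1)}$. For each $z\in\bbC_+$ let
$M_+(z,x)$ be any point of $\calD_+(z,x)$. Then
\begin{equation}\label{4.5}
M_+(z,x)\underset{\substack{|z|\to\infty\\ z\in S_\varepsilon}}{=}
iz^{1/2}I_m+\sum_{j=1}^N m_j(x)z^{-j/2}+o(|z|^{-N/2}),
\end{equation}
with $m_j$ given by \eqref{4.3} and the sum absent for $N=0$. The expansion is
uniform in $\arg(z)$ and in the choice of $M_+(z,x)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l3.1} with $h=|k|^{-1/2}$. It suffices to find an
absolutely continuous $p$ on $[x,x+h]$ such that
\begin{equation}\label{4.6}
p(x)=\sum_{j=1}^N m_j(x)k^{-j},\qquad
\sup_{[x,x+h]}\|p\|=o(1),\qquad \rho=o(|k|^{-N}).
\end{equation}
Indeed, by \eqref{4.1} the hypotheses of the lemma then hold for large $|z|$,
and \eqref{3.3} gives \eqref{4.5}. Again by \eqref{4.1}, the term
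$4|k|e^{-2\tau h}$ in $\rho$ decays faster than any power of $|k|$. So only the
integral in \eqref{3.2} has to be estimated.

If $N=0$, take $p=0$. Then $F=-Q$, and the integral is at most
$\int_0^h dt\,\|Q(x+t)\|=o(1)$.

If $N\ge1$, take
\[
p(y)=\sum_{j=1}^N a_j(y)k^{-j},\qquad
a_j(y)=m_j(y)\ \text{ for } j<N,\qquad a_N(y)=m_N(x).
\]
The $a_j$ are absolutely continuous on $[x,x+1]$ and independent of $z$, so the
first two conditions in \eqref{4.6} hold. Insert $p$ into \eqref{3.1}. By
\eqref{4.3}, the coefficient of $k^{-j}$ vanishes for $0\le j<N-1$ and equals
$2i(a_N-m_N)$ for $j=N-1$. Since $a_N'=0$, we find for a.e.\ $y$ that
\begin{equation}\label{4.7}
F(y)=2ik^{1-N}\big(m_N(x)-m_N(y)\big)
+\sum_{\substack{1\le j,\ell\le N\\ j+\ell\ge N}}a_j(y)a_\ell(y)k^{-j-\ell}.
\end{equation}
For $|k|\ge1$ the last sum has norm at most $C|k|^{-N}$, where $C$ depends only
on $N$ and on a bound for the $a_j$. Hence \eqref{4.2} gives
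\begin{equation}\label{4.8}
\int_0^h dt\,e^{-2\tau t}\|F(x+t)\|
\le\frac{|k|^{1-N}}{\tau}\,\omega(m_N,x,h)+\frac{C|k|^{-N}}{2\tau}.
\end{equation}
By \eqref{4.4}, $x$ is a right Lebesgue point of $m_N$. In view of \eqref{4.1},
the right-hand side of \eqref{4.8} is therefore $o(|k|^{-N})$.
\end{proof}

The same estimates control the dependence on the base point.

\begin{theorem}\label{t4.2}
Assume Hypothesis~\ref{h2.1}, let $N\in\bbN_0$, and let $K\subset[x_0,\infty)$
be bounded. If $N\ge1$, assume also that
$Q^{(N-1)}\in L^1([x_0,c])^{m\times m}$ for every $c>x_0$ and that
\begin{equation}\label{4.9}
\lim_{h\downarrow0}\,\sup_{x\in K}\omega(Q^{(N-1)},x,h)=0.
\end{equation}
Then \eqref{4.5} is also uniform in $x\in K$. In particular, it is uniform on
all compact subsets of $[x_0,\infty)$ if $N=0$, or if $N\ge1$ and $Q^{(N-1)}$
is continuous.
\end{theorem}

\begin{proof}
Let $J\subset[x_0,\infty)$ be a compact interval containing $[x,x+1]$ for all
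$x\in K$. Since $Q$ is integrable on $J$, $\int_0^h dt\,\|Q(x+t)\|\to0$
uniformly on $K$ as $h\downarrow0$. This settles the case $N=0$. For $N\ge1$,
\eqref{4.4} and \eqref{4.9} show that $\omega(m_N,x,h)\to0$ uniformly on $K$.
Moreover, $m_N$ is bounded on $K$, because for a small fixed $h_0>0$,
\[
\|m_N(x)\|\le\omega(m_N,x,h_0)+h_0^{-1}\int_J dy\,\|m_N(y)\|.
\]
Thus the $a_j$, and with them the constant $C$ in \eqref{4.8}, are bounded
independently of $x\in K$. Hence \eqref{4.6} holds uniformly on $K$.
\end{proof}

\begin{remark}\label{r4.3}
For $N\ge1$, \cite[Theorem~4.8]{CG01} asserts uniformity on compact sets
intersected with the right Lebesgue set of $Q^{(N-1)}$, without a condition
such as \eqref{4.9}. That statement is false. Let $m=N=1$ and $x_0=0$, and let
$Q$ be the characteristic function of $[0,1)$. Every $x\ge0$ is a right
Lebesgue point of $Q$. Here $M_+(z,x)=u'(x)/u(x)$, where $u$ is the solution
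equal to $e^{ikx}$ for $x\ge1$. So $M_+(z,x)\to ik$ as $x\uparrow1$, whereas
$m_1(x)=1/(2i)$ for $x<1$. Consequently,
\[
\sup_{0\le x\le1}|k|\,\big|M_+(z,x)-ik-m_1(x)k^{-1}\big|\ge\tfrac12
\quad\text{for every } z\in\bbC_+.
\]
The remaining assertions of \cite[Theorem~4.8]{CG01}, namely the expansion at
each right Lebesgue point and the local uniformity for $N=0$, are contained in
Theorems~\ref{t4.1} and \ref{t4.2}.
\end{remark}

\begin{remark}\label{r4.4}
The proof of Theorem~\ref{t4.1} uses only that $M_+(z,x)$ lies in the larger
disk $\calD(z,x+|z|^{-1/4},x)$. In particular, \eqref{4.5} also holds for all
points of $\calD(z,c,x)$ with $c>x$ fixed, and hence for the Weyl--Titchmarsh
matrices of regular problems on $[x,c]$.
\end{remark}

\end{document}
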